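# A Direct Reduction from 3-SAT to Linked Planar 3-SAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Linked Planar 3-SAT, a 3-SAT formula comes with a Hamiltonian cycle that visits all clauses and then all variables, and whose union with the incidence graph is planar. Pilz proved this problem NP-complete by weaving such a cycle through a drawing of a Planar 3-SAT instance. We give a short proof that starts from ordinary 3-SAT and never draws the input. The formula is written down so that its literals form two sorted lists, and this alone provides both planarity and the cycle. The reduction is parsimonious. Local substitutions adapt it to monotone formulas and to formulas with exactly three distinct variables per clause.

## 1 Introduction

A *3-SAT formula* $\phi$ is a conjunction of clauses, each a disjunction of at most three literals. Its *incidence graph* $G_\phi$ has the clauses and the variables as vertices and joins each clause to the variables it contains. Deciding whether $\phi$ is satisfiable is NP-complete [2]. Lichtenstein [9] showed that it stays so for planar $G_\phi$, even when a cycle through the variables can be added without crossings. The same holds for a cycle through the clauses [8]. Pilz [12] studied a single cycle that covers both.

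**Definition 1** (Linked Planar 3-SAT). An instance consists of a 3-SAT formula $\phi$, the graph $G_\phi$, and a cycle $\kappa$ that visits first all clauses and then all variables, such that $G_\phi\cup\kappa$ is planar. The question is whether $\phi$ is satisfiable.

The main theorem of [12] is that this problem is NP-complete. The proof there, the only earlier one we know, starts from Lichtenstein's theorem. It prepares a drawing of the planar instance, either by scaling and perturbing a straight-line grid embedding or by a topological sweep. It then winds $\kappa$ back and forth across the drawing and replaces each crossed edge by a chain of equality gadgets.

### 1.1 Motivation

As explained in [12], the cycle $\kappa$ helps to avoid crossover gadgets in hardness proofs for platform games [1]. Ono [11] recently used a variant of the problem for a labeling problem on unit disk graphs. The known route from 3-SAT consists of two geometric reductions, one to obtain planarity and one to obtain the cycle. Both properties, however, follow from one condition on the order in which the literals are written, and this condition is easy to meet directly.

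### 1.2 Results

Section 2 proves Pilz's theorem using only the NP-hardness of 3-SAT. It needs neither Lichtenstein's theorem nor a drawing algorithm, and its only geometric fact is that nested semicircles do not cross. The hardness of Planar 3-SAT is obtained along the way. Section 3, which the main proof does not need, recovers two of the refinements in [12]. We do not treat the 1-in-3 variant or the variant in which $\kappa$ separates negated from unnegated occurrences.

The ingredients are known, and our contribution is the reduction that combines them. Exchanging two values by three XOR gates, each made of four NAND gates, is the classical crossover for planar circuits; see Goldschlager [5], McColl [10], and the exposition in [3]. Describing gates by clauses is due to Tseitin [13], and our two copy clauses are also Pilz's connector gadget. Our sorted formulas are those with a $(2,2)$-track layout, with the clauses on one track and the variables on the other. Concatenating layers to obtain such a layout, and viewing it as a two-page book embedding, are standard techniques; see Dujmović, Pór, and Wood [4, Sections 3.1 and 5]. We prove what we use from these sources.

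## 2 NP-hardness of Linked Planar 3-SAT

Write a formula as $c_1\land\dots\land c_M$, order its variables as $v_1,\dots,v_N$, and color each occurrence of a variable red or blue. Call the result *sorted* if, reading the formula from left to right, the indices of the red occurrences never decrease, and neither do those of the blue occurrences.

**Lemma 2.** *If $\phi$ is sorted and $\kappa$ is the cycle $(c_M,\dots,c_1,v_1,\dots,v_N)$, then $G_\phi\cup\kappa$ is planar.*

*Proof.* Put $c_j$ at $(-j,0)$ and $v_i$ at $(i,0)$. Draw an occurrence of $v_i$ in $c_j$ as the semicircle on the interval $[-j,i]$, above the axis if it is red and below if it is blue. Along the occurrences of one color, neither $i$ nor $j$ decreases. Their intervals are therefore nested, and their semicircles do not cross. Draw $\kappa$ along the axis from $c_M$ to $v_N$, and close it with the upper semicircle on $[-M,N]$, an interval that contains all the others. If an edge has been drawn more than once, keep one copy. ∎

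Any formula becomes sorted if every occurrence receives a variable of its own. We then have to pass the correct values to these variables. A *row* is a sequence of Boolean functions of $x_1,\dots,x_n$. A *move* changes a row in one of two ways:

- it *doubles* an entry, replacing $a$ by $a,a$; or
- it *merges* two adjacent entries $a,b$ into $a\uparrow b=\neg(a\land b)$.

**Lemma 3.** *Let $W$ be a sequence of length $L$ over $\{x_1,\dots,x_n\}$ that contains every $x_i$. In polynomial time one can find $O(L^2)$ moves that turn $(x_1,\dots,x_n)$ into $W$, through rows of length $O(L)$.*

*Proof.* For any binary operation $\circ$, three doublings and three applications of $\circ$ to adjacent entries give

$$
(a,b)\to(a,a,b,b)\to(a,\;a\circ b,\;b)\to(a,\;a\circ b,\;a\circ b,\;b)\to\bigl(a\circ(a\circ b),\;(a\circ b)\circ b\bigr).
$$

If $\circ$ is $\uparrow$, the result is $(\neg a\lor b,\;a\lor\neg b)$, which merges into the exclusive or $a\oplus b$. So $\oplus$ can be applied to adjacent entries in seven moves. If $\circ$ is $\oplus$, the result is $(b,a)$. So adjacent entries can be exchanged in $3+3\cdot7=24$ moves.

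Now double each $x_i$ until it appears as often as in $W$, and put the entries in the required order by at most $\binom L2$ adjacent exchanges. ∎

For the reduction, let $\psi$ be a 3-SAT formula, and let $x_1,\dots,x_n$ be the variables occurring in it. We may assume $n\ge2$. Let $W$ list the variables of its $L$ literals from left to right. Lemma 3 gives rows

$$R_0=(x_1,\dots,x_n),\quad R_1,\quad\dots,\quad R_T=W,$$

each obtained from the previous one by a move. The new formula $\phi$ has one variable for each entry of each row. We order these variables row by row, and from left to right within a row.

For $t\ge1$, each entry $z$ of $R_t$ is either a copy of an entry $x$ of $R_{t-1}$ (which was doubled or left alone) or the merge of adjacent entries $x,y$ of $R_{t-1}$. Call these entries the *sources* of $z$. The *gadget* of $z$ is, respectively,

$$
(\neg x\lor \underline{z})\land(x\lor\neg\underline{z})
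\qquad\text{or}\qquad
(x\lor\underline{z})\land(\neg x\lor\neg y\lor\neg\underline{z})\land(y\lor\underline{z}).
$$

To obtain $\phi$, write down all gadgets in the order of their variables $z$. Then append $\psi$, replacing the variable in its $k$-th literal by the $k$-th variable of $R_T$, for every $k$. Color the underlined occurrences blue and all others red.

*The formula $\phi$ is sorted.* The blue occurrences are in order because the gadgets are. The red occurrences in a gadget read $x,x$ or $x,x,y,y$. Moreover, if $z$ precedes $z'$ in $R_t$, then by the definition of a move no source of $z$ comes after a source of $z'$. Hence the red occurrences in the gadgets of $R_t$ run through $R_{t-1}$ from left to right, for $t=1,\dots,T$ in turn. Finally, those in the appended clauses run through $R_T$ from left to right.

*The formula $\phi$ is satisfiable exactly when $\psi$ is.* The two gadgets express $z=x$ and $z=x\uparrow y$. Thus each assignment to $R_0$ has exactly one extension satisfying all gadgets, in which every variable takes the value of its entry. Since $R_T=W$, this extension satisfies the appended clauses if and only if the assignment satisfies $\psi$.

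The formula $\phi$ has size $O(L^3)$ and is built in polynomial time, and Lemma 2 supplies the cycle $\kappa$. A satisfying assignment certifies membership in NP. This completes the proof of the main theorem.

**Theorem 4** (Pilz [12]). *Linked Planar 3-SAT is NP-complete.*

The extension above is a bijection between the satisfying assignments of $\psi$ and those of $\phi$. Counting the former is #P-complete [14], so the counting version of the theorem follows as well.

**Corollary 5** (Pilz [12]). *Counting the satisfying assignments of a Linked Planar 3-SAT instance is #P-complete.*

**A note on the size.** The argument is unchanged if moves on disjoint entries of a row are made simultaneously. Odd-even transposition sort realizes any permutation of $L$ items in $L$ rounds of disjoint adjacent exchanges [7, Exercise 5.3.4–37]. Hence $O(L)$ rows of length $O(L)$ suffice, and $\phi$ has size $O(L^2)$. Composing the quadratic bounds of [9] and [12] gives only $O(L^4)$. The Exponential Time Hypothesis excludes running time $2^{o(L)}$ for 3-SAT [6], so it excludes running time $2^{o(\sqrt s)}$ for linked instances with $s$ vertices.

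## 3 Further variants

Both variants below use the same kind of substitution. A gadget clause between $R_{t-1}$ and $R_t$ has the form $(A\lor q)$, where $A$ consists of one or two red literals and $q$ is blue. We give each such clause up to three private variables $a,b,d$, in this order, and replace it by two lists of clauses:

- the *first list* uses literals of $A$, colored red, and private variables, colored blue;
- the *second list* uses private variables, colored red, and $q$, colored blue.

For each $t$, the private variables form a new row between $R_{t-1}$ and $R_t$, in the order of the old clauses. In place of the gadgets of $R_t$, we write all first lists and then all second lists, again in the order of the old clauses.

Each color still passes through the rows one after another. Within a row, different lists follow the order of the old clauses. So the new formula is sorted provided that each single list is, which can be read off the tables below. It remains to check that the two lists can be satisfied by a choice of the private variables exactly when the old clause is true.

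### 3.1 Three distinct variables in every clause

**Theorem 6** (Pilz [12]). *Linked Planar 3-SAT is NP-complete for formulas in which every clause has exactly three distinct variables.*

*Proof.* Repeat literals in $\psi$ until each clause has three. The appended clauses of $\phi$ then have three distinct variables each. Replace the gadget clauses as follows; the first line is one half of a connector gadget from [12].

| Old clause | First list | Second list |
|---|---|---|
| $p\lor q$ | $(p\lor a\lor b)\land(p\lor\neg b\lor d)$ | $(\neg a\lor b\lor q)\land(\neg b\lor\neg d\lor q)$ |
| $p\lor p'\lor q$ | $(p\lor p'\lor a)\land(p'\lor\neg a\lor b)$ | $(\neg a\lor\neg b\lor q)$ |

If a red literal of the old clause is true, set all private variables to false. Otherwise, if $q$ is true, set them all to true. In both cases the lists are satisfied.

Suppose that the old clause is false. In the first line, the clauses containing $a$ force $b$, while those containing $d$ force $\neg b$. In the second line, the first list forces $a$ and $b$, which violates the second list. ∎

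### 3.2 Monotone clauses

A clause is *monotone* if all its literals have the same sign.

**Theorem 7** (Pilz [12]). *Linked Planar 3-SAT is NP-complete for formulas in which every clause is monotone.*

*Proof.* Split every non-monotone clause of $\psi$, with unnegated part $P$ and negated part $Q$, into $(P\lor u)\land(\neg u\lor Q)$ for a new variable $u$. The appended clauses of $\phi$ are then monotone and have at most three literals.

In every gadget clause, the literals of $A$ have a common sign. If they are unnegated, use the following table. If they are negated, use it with the signs of $a$, $b$, and $z$ reversed.

| Old clause | First list | Second list |
|---|---|---|
| $A\lor\neg z$ | $(A\lor a)$ | $(\neg a\lor\neg z)$ |
| $A\lor z$ | $(A\lor a)\land(\neg a\lor\neg b)$ | $(b\lor z)$ |

The new clauses imply the old one by resolution. Conversely, if the old clause is true, then $a=\neg A$ and $b=A$ satisfy them. ∎
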